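\documentclass[aps,prd,twocolumn]{revtex4-1}
\usepackage{amsmath}
\usepackage{hyperref}

\newcommand{\av}[1]{\left\langle #1 \right\rangle}
\newcommand{\sgn}{\operatorname{sign}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Spin Determination in Decays to Dark Matter without a Rest Frame}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We construct exact tests of the spin $s_B$ of a particle that decays to a massless visible particle and dark matter, valid when nothing is known about its momentum. If events are weighted by the visible energy to the power $-2s_B-2$, the visible angular distribution is a polynomial of degree at most $2s_B$ in every frame, for any production mechanism and any masses. For nonzero spin, the resulting sum rules exhaust the production-independent linear null tests on the visible momentum. When the masses are known, we also recover the whole center of momentum angular distribution, including its sign, for an unknown distribution of boosts. This works for spin $\frac12$, and up to spin $\frac32$ if the decay conserves parity, and we prove that neither limit can be raised. For the antler processes studied by Christensen and Salmon at the International Linear Collider, we separate the four spin classes without a model of initial state radiation or beamstrahlung, and a further sum rule separates spin $0$ from spin $\frac12$.
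\end{abstract}

\maketitle

If dark matter is produced at a collider, it may first be seen in a decay $B\to LD$, where $B$ is a new heavy particle, $L$ is a visible particle and $D$ escapes. The spins of $B$ and $D$ would then discriminate between theories such as supersymmetry and universal extra dimensions. These spins control the distribution of $\theta_{LB}$, the angle between $L$ and the flight direction of $B$ in the center of momentum (CM) frame of $B$. Because $D$ is lost, that frame is usually unknown.

Christensen and Salmon \cite{CS}, extending \cite{Chiang}, obtained $|\cos\theta_{LB}|$ in each event from the masses and one more input, either the energy of $D$ or the momentum of $L$ transverse to $B$. At the International Linear Collider (ILC), this input comes from $E_B=\sqrt s/2$. Initial state radiation (ISR) and beamstrahlung invalidate that relation, and in their simulation the edges of a flat distribution fall by about $60\%$. Their distributions are also identical for a spin-$0$ and a spin-$\frac12$ $B$.

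In this paper, we do without the extra input. Let $L$ be massless, with energy $E$ and direction $\hat n$, and let $\av{\cdots}$ denote the average over events. Our first result is that a parent of spin $s_B$ obeys the sum rules
\begin{equation}
\av{h\,\frac{Y_{lm}(\hat n)}{E^{k}}}=0\ ,\qquad 2s_B+2\le k\le l+1\ ,\label{eq:sum}
\end{equation}
for integer $k$. Here $h$ is any function of the rest of the event, meaning the particles that do not come from this decay. The frame in which $E$ and $\hat n$ are evaluated is arbitrary and may also depend on the rest of the event. A nonzero moment with $k=l+1$ therefore proves that $s_B\ge l/2$. The first moment that is allowed to survive, $l=2s_B$, measures the highest multipole of the CM distribution with its sign. At fixed momentum of $B$, with the polar axis along it,
\begin{equation}
\av{\left(\frac{E_*}{E}\right)^{l+1}Y_{lm}(\hat n)}=K_{lm}\av{Y_{lm}(\hat n_*)}\ ,\label{eq:response}
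\end{equation}
where a star denotes the CM frame and
\begin{equation}
K_{lm}=\frac{\int_{-1}^1dx\,(1-x^2)^l\left[\gamma(1-\beta x)\right]^{|m|-l-1}}{\int_{-1}^1dx\,(1-x^2)^l}>0\ ,\label{eq:K}
\end{equation}
with $\beta$ and $\gamma$ the speed and Lorentz factor of $B$. For $s_B\ge\frac12$, we show that Eq.~\eqref{eq:sum} contains every production-independent linear null test on the momentum of $L$, even if the masses are known.

Our second result is a reconstruction of the entire CM angular distribution, which needs $E_*=(M_B^2-M_D^2)/2M_B$. Write the true distribution as
\begin{equation}
\frac1\sigma\frac{d^2\sigma}{d\gamma\,d\cos\theta_{LB}}=\sum_l\left(l+\tfrac12\right)\rho_l(\gamma)P_l(\cos\theta_{LB})\ .\label{eq:rho}
\end{equation}
Let $F(\eps)$ be the normalized lab-frame spectrum of $\eps=E/E_*$, and for $z>1$ define
\begin{equation}
\Delta(z)=\frac{F(\eps_+)-F(\eps_-)}{\sqrt{z^2-1}}\ ,\quad \eps_\pm=z\pm\sqrt{z^2-1}\ .\label{eq:Delta}
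\end{equation}
For $s_B\le\frac12$ and any couplings, the only anisotropy is
\begin{equation}
\rho_1(\gamma)=-\tfrac13(\gamma^2-1)\,\Delta'(\gamma)\ .\label{eq:rho1}
\end{equation}
For $s_B\le\frac32$ and a parity-conserving decay, it is
\begin{equation}
\rho_2(\gamma)=-\tfrac1{15}(\gamma^2-1)^{3/2}\,\Delta''(\gamma)\ .\label{eq:rho2}
\end{equation}
In both cases the boost distribution $\rho_0$ is determined as well. For higher spins, we prove that the momentum distribution of $L$ alone admits no such reconstruction.

These results require that the production and decay of $B$ factorize and that the averages converge absolutely. They assume nothing about the initial state, the production mechanism or the polarization. Equation~\eqref{eq:sum} does not require the masses, or even a two-body decay.

We next compare with earlier work. At a known $E_B$, the signed angle follows from $E$ by a Lorentz boost (see, e.g., \cite{CJS}). Spin analyses at $e^+e^-$ colliders combine the decay angle with threshold scans and production angles \cite{Choi06,CCSW} or with azimuthal correlations \cite{Buckley,Boudjema}. The general antler analysis of \cite{CCSW} treats ISR and beamstrahlung by simulation. For $\tau$ pairs at a known collision energy, Ai \textit{et al.}\ \cite{Ai} determined exactly which spin information survives the two-fold ambiguity. When the collision energy is unknown, one can use invariant masses if the decay chain has two visible particles \cite{Burns}. Otherwise, one compares longitudinally boost-invariant distributions with the predictions of production models \cite{Barr,Melia,EMP}.

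The work closest to ours concerns energy spectra. For an unpolarized parent, the spectrum is symmetric under $\eps\to1/\eps$ \cite{Stecker,Agashe}, and weights that are odd under this map give boost-independent mass measurements \cite{Kawabata}. Our $\Delta$ measures the violation of this symmetry. Bianchini and Rolandi \cite{BR} studied the spectrum of a polarized spin-$1$ parent and noted that it is a parabola near $\eps=1$ if the boosts are bounded away from zero. For spin $\frac12$, Ref.~\cite{line} recovers the velocity distribution and the polarization from the even and odd parts of a decay line at first order in $\beta$, and Eq.~\eqref{eq:rho1} is the relativistic form of that idea. The mathematics behind Eq.~\eqref{eq:sum} is classical. It is the reducibility, at integer degree, of the Lorentz representation on homogeneous functions on the light cone \cite{GGV,NP}, and it is related to the theorems of Newton and Ferrers on the potential inside an ellipsoidal shell \cite{Ferrers}. To our knowledge, its use as a spin test is new, as are the completeness of that test, Eq.~\eqref{eq:rho2}, the limits on reconstruction and the applications below.

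We derive the general results in Section~\ref{sec:derivation}. We apply them to Drell-Yan production in Section~\ref{sec:dy} and to antlers at the ILC in Section~\ref{sec:ilc}. Section~\ref{sec:conclusion} contains our conclusions, and the longer proofs are in the appendices.

\section{\label{sec:derivation}Derivation}

Fix $E_*$, the four-velocity $u$ of $B$, and all momenta in the rest of the event, whether observed or not. In pair production these include the decay products of the other $B$, so spin correlations are retained. Then $B$ has some spin density matrix $\varrho$, and $\hat n_*$ has the density $f=\mathrm{Tr}[\varrho\,\mathcal D(\hat n_*)]$, where the decay operator $\mathcal D$ is rotationally covariant. Operators on a spin-$s_B$ multiplet carry angular momentum at most $2s_B$, which gives the standard expansion
\begin{equation}
f(\hat n_*)=\sum_{l'=0}^{N}H_{l'}(\hat n_*)\ ,\qquad N=2s_B\ ,\label{eq:f}
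\end{equation}
where $H_{l'}$ is a homogeneous harmonic polynomial of degree $l'$. If the decay conserves parity, $\mathcal D(-\hat n_*)=\mathcal D(\hat n_*)$ and only even $l'$ occur. Our identities are linear in $f$, so they survive the final average over the quantities held fixed here.

\subsection{\label{sec:sum}\boldmath{$\av{Y_{lm}/E^k}$}}

Let $q=(1,\hat n)$, and let $\vec q_*$ be the spatial part of $q$ in the CM frame. Both $u\cdot q$ and $\vec q_*$ are polynomials of first degree in $\hat n$. The Doppler and aberration formulas read
\begin{equation}
\frac{E_*}{E}=u\cdot q\ ,\quad \hat n_*=\frac{\vec q_*}{u\cdot q}\ ,\quad d\Omega_*=\frac{d\Omega}{(u\cdot q)^2}\ .
\end{equation}
Inserting them in Eq.~\eqref{eq:f} gives
\begin{equation}
\left(\frac{E_*}{E}\right)^kf\,d\Omega_*=\sum_{l'=0}^N(u\cdot q)^{k-2-l'}H_{l'}(\vec q_*)\,d\Omega\ .\label{eq:master}
\end{equation}
For $k\ge N+2$, no negative power of $u\cdot q$ occurs. The weighted distribution is then a polynomial in $\hat n$ of degree at most $k-2$, and it is orthogonal to every $Y_{lm}$ with $l\ge k-1$. Since $h$ and the frame are fixed once the rest of the event is fixed, this proves Eq.~\eqref{eq:sum}.

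We may replace $Y_{lm}$ by any bounded function orthogonal to the polynomials of degree at most $k-2$. Such a function can be chosen to vanish outside the detector, so a limited angular acceptance causes no bias. Appendix~\ref{app:massive} gives the extension to a massive $L$, and Appendix~\ref{app:complete} proves that there are no further sum rules.

\subsection{\label{sec:K}\boldmath{$K_{lm}$}}

Now take $l=N$ and $k=l+1$. The terms of Eq.~\eqref{eq:master} with $l'<l$ are polynomials of degree at most $l-1$ and drop out. Only $H_l(\vec q_*)/(u\cdot q)$ remains. Put the polar axis along $\vec p_B$ and let $x=\cos\theta$, so that
\begin{equation}
u\cdot q=|\vec q_*|=\gamma(1-\beta x)\ ,\qquad q_{*z}=\gamma(x-\beta)\ .
\end{equation}
The boost preserves the azimuth, so different $m$ do not mix. Write $Y_{lm}\propto e^{im\phi}\sin^{|m|}\theta\,C(x)$, with $C$ monic of degree $d=l-|m|$. The corresponding harmonic polynomial, evaluated at $\vec q_*$, is $e^{im\phi}\sin^{|m|}\theta\,G(x)$. Here $G=|\vec q_*|^dC(q_{*z}/|\vec q_*|)$ is a polynomial of degree at most $d$. It follows that Eq.~\eqref{eq:response} holds with
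\begin{equation}
K_{lm}=\frac{\int dx\,(1-x^2)^{|m|}\,C\,G/[\gamma(1-\beta x)]}{\int dx\,(1-x^2)^{|m|}\,C^2}\ .
\end{equation}
By the Rodrigues formula and integration by parts, $\int(1-x^2)^{|m|}Cg\,dx$ is a fixed multiple of $\int(1-x^2)^lg^{(d)}dx$ for every smooth $g$. In the denominator, $C^{(d)}=d!$. In the numerator, only the pole at $x=1/\beta$ survives $d$ derivatives. There $|\vec q_*|=0$ and $G=q_{*z}^d=(\gamma\beta)^{-d}$, so
\begin{equation}
\left(\frac{G}{\gamma(1-\beta x)}\right)^{(d)}=\frac{d!}{[\gamma(1-\beta x)]^{d+1}}\ .\label{eq:deriv}
\end{equation}
The ratio is Eq.~\eqref{eq:K}.

\subsection{\label{sec:inverse}\boldmath{$\rho_l$} from the Energy Spectrum}

For a two-body decay, $\eps=\gamma+\sqrt{\gamma^2-1}\cos\theta_{LB}$. A given $\eps$ can be reached if $\gamma\ge z$, where $z=(\eps+1/\eps)/2$. We assume that $B$ is not exactly at rest, so that $\theta_{LB}$ is defined. Then $F=\sum_lF_l$, with
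\begin{equation}
F_l(\eps)=\left(l+\tfrac12\right)\int_z^\infty\frac{\rho_l(\gamma)\,d\gamma}{\sqrt{\gamma^2-1}}\,P_l\!\left(\frac{\eps-\gamma}{\sqrt{\gamma^2-1}}\right).\label{eq:Fl}
\end{equation}
The energies $\eps_+$ and $\eps_-$ have the same $z$. Their sum is $2z$ and their difference is $2\sqrt{z^2-1}$. The first three contributions to Eq.~\eqref{eq:Delta} are therefore $\Delta_0=0$ and
\begin{align}
\Delta_1(z)&=3\int_z^\infty\frac{\rho_1(\gamma)}{\gamma^2-1}\,d\gamma\ ,\label{eq:D1}\\
\Delta_2(z)&=-15\int_z^\infty\frac{(\gamma-z)\,\rho_2(\gamma)}{(\gamma^2-1)^{3/2}}\,d\gamma\ .\label{eq:D2}
\end{align}
For $s_B\le\frac12$ we have $\Delta=\Delta_1$. For a parity-conserving decay with $s_B\le\frac32$ we have $\Delta=\Delta_2$. Differentiating, in the sense of distributions if the $\rho_l$ are singular, gives Eqs.~\eqref{eq:rho1} and \eqref{eq:rho2}. Equation~\eqref{eq:Fl} now fixes $F_1$ or $F_2$. Subtracting it from $F$ leaves $F_0$, and
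\begin{equation}
\rho_0(z)=-2\sqrt{z^2-1}\;\frac{dF_0}{dz}\ .\label{eq:rho0}
\end{equation}
All of Eq.~\eqref{eq:rho} has been recovered.

One need not differentiate a histogram. Since $|d\eps|/\eps=dz/\sqrt{z^2-1}$, we have $\av{\sgn(\eps-1)\chi(z)/\eps}=\int_1^\infty\chi\Delta\,dz$ for a weight $\chi$. We insert Eq.~\eqref{eq:D1} or \eqref{eq:D2} and exchange the integrals. For a smooth window $\varphi(\gamma)$, the two cases give
\begin{align}
\av{\varphi P_1}&=\frac13\av{\frac{\sgn(\eps-1)}{\eps}\left[(z^2-1)\varphi(z)\right]'},\label{eq:w1}\\
\av{\varphi P_2}&=-\frac1{15}\av{\frac{\sgn(\eps-1)}{\eps}\left[(z^2-1)^{\frac32}\varphi(z)\right]''},\label{eq:w2}
\end{align}
where we require $\varphi(1)=0$ in the second line. The left sides involve the unobserved $\gamma$ and $\theta_{LB}$. The right sides are averages of observed quantities, which are bounded if $\gamma$ is bounded. The simplest choices, $\chi=2z$ in the first case and $\chi=1$ in the second, give
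\begin{gather}
\av{\cos\theta_{LB}}=\frac13\av{\sgn(\eps-1)\left(1+\frac1{\eps^2}\right)},\\
A\equiv\av{\frac{\sgn(\eps-1)}{\eps}}=-\frac{15}2\av{\frac{(\gamma-1)^{1/2}}{(\gamma+1)^{3/2}}P_2}.\label{eq:A}
\end{gather}

\subsection{\label{sec:nogo}Higher Spins}

Suppose that the decay is sensitive to two multipoles $0<a<b$, with $a=1$ or $2$. General couplings allow $(a,b)=(1,2)$ when $s_B\ge1$, and parity-conserving couplings allow $(2,4)$ when $s_B\ge2$. We construct a change of Eq.~\eqref{eq:rho} that leaves $F$ unaltered.

Choose a smooth $\rho_b$ with compact support in $1<\gamma<\gamma_0$ and nonzero integral. By Eq.~\eqref{eq:Fl}, $F_b$ is a polynomial in $\eps$ whose coefficients are smooth functions of $z\ge1$ that vanish for $z\ge\gamma_0$. Each $(\eps_+^i-\eps_-^i)/\sqrt{z^2-1}$ is a polynomial in $z$, so $\Delta_b$ is smooth. Define $\rho_a$ by inserting $-\Delta_b$ in Eq.~\eqref{eq:rho1} or \eqref{eq:rho2}. Then $\Delta_a=-\Delta_b$. Moreover, $\rho_a/(\gamma^2-1)^{(a+1)/2}$ is smooth, so $F_a$ has the same form as $F_b$.

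It follows that $F_a+F_b$ is a smooth even function of $\ln\eps$. We cancel it with $F_0=-F_a-F_b$. The resulting $\rho_0=-2\,dF_0/d\ln\eps$, evaluated at $\eps_+$, is bounded, and its integral vanishes because $F_0+F_a+F_b=0$.

Now add a small multiple of $(\rho_0,\rho_a,\rho_b)$ to an unpolarized sample that is uniform in $1<\gamma<\gamma_0$, with isotropic flight directions. The result is a physical ensemble, since it is realized by helicity-diagonal density matrices close to the unpolarized one. Its CM angular distribution has changed, even after integration over $\gamma$, but the momentum distribution of $L$ has not. The spin limits on Eqs.~\eqref{eq:rho1} and \eqref{eq:rho2} are therefore sharp.

\section{\label{sec:dy}Charged Drell-Yan Production}

Consider a narrow resonance $B\to\ell\nu$ at a hadron collider. The variable of \cite{Chiang,CS} uses $M_B$ and assumes that $B$ has no transverse momentum. Let $x$ be the cosine of the angle between the lepton and the beam, and let the detector cover $|x|<x_0$. Define
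\begin{equation}
W_l=\av{\mathbf 1_{|x|<x_0}\,\frac{P_l(x/x_0)}{E^{l+1}}}\ .
\end{equation}
The angular weight is orthogonal to all polynomials of degree below $l$. By Section~\ref{sec:sum}, $W_l=0$ for $l>2s_B$, whatever the mass, the parton distributions and the recoil against jets.

At leading order, $B$ moves along the beam. For $s_B\ge1$ and chirality-conserving couplings, the CM distribution is a positive combination of the squared Wigner functions $(d^{s_B}_{1,\pm1})^2$. These are squares of real polynomials of degree $s_B$ in $\cos\theta_{LB}$, so the coefficient of $P_{2s_B}$ is positive. Take $l=2s_B$ and use the Rodrigues formula on $|x|<x_0$ together with Eq.~\eqref{eq:deriv}. At each rapidity of $B$, the contribution to $W_l$ is a positive multiple of
\begin{equation}
\int_{-x_0}^{x_0}\frac{(x_0^2-x^2)^l\,dx}{[\gamma(1-\beta x)]^{l+1}}>0\ .
\end{equation}
Since also $W_0>0$, the spin is half of the largest $l$ for which $W_l\neq0$. Neither the mass nor the missing momentum has been used.

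\section{\label{sec:ilc}Antlers with ISR and Beamstrahlung}

We now turn to $e^+e^-\to\gamma^*/Z^*\to B^+B^-\to\mu^+\mu^-DD$ with the parity-conserving interactions of \cite{CS}. Table~II of that paper lists the CM distributions without radiation. They are flat for $s_B=0,\frac12$ (class i). They are parabolas with $\av{P_2}<0$ for $(s_B,s_D)=(1,\frac12)$ (class ii), and with $\av{P_2}>0$ for $(1,\frac32)$ and for $s_B=\frac32$ (class iii). They are quartic for $s_B=2$ (class iv).

We treat radiation in the usual collinear approximation, in which the hard process takes place at reduced beam energies. The joint distribution of those energies is left arbitrary. Table~\ref{tab:classes} summarizes what we will show. For numerical values we use the benchmark of \cite{CS}, $\sqrt s=500$~GeV, $M_B=200$~GeV and $M_D=50$~GeV.

\begin{table}
\begin{tabular}{|c|l|ccc|}
\hline
Class & Spins & $X_4$ & $\av{\varphi P_2}$ & $S$\\
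\hline\hline
i & $s_B=0$ & $0$ & $0$ & $0$\\
i & $s_B=\frac12$ & $0$ & $0$ & $+$\\
ii & $s_B=1$, $s_D=\frac12$ & $0$ & $-$ & \\
iii & $s_B=1$, $s_D=\frac32$ & $0$ & $+$ & \\
iii & $s_B=\frac32$ & $0$ & $+$ & \\
iv & $s_B=2$ & $+$ & & \\
\hline
\end{tabular}
\caption{\label{tab:classes}Zeros and signs that do not depend on the radiation spectrum. The tests are applied from left to right, and blank entries are not needed. The window $\varphi\ge0$ lies close to $\gamma=\sqrt s/2M_B$ and must contain events. The sign for $s_B=\frac32$ assumes $s>2\sqrt5M_B^2$.}
\end{table}

One property of these interactions is used below. For $s_B=1$ and $2$, the terms containing a divergence or a trace of the $B$ field vanish on shell. The production amplitude then depends on the two polarization tensors only through their full contraction,
\begin{equation}
\mathcal M\propto\epsilon_1^*\cdot\epsilon_2^*\ .\label{eq:vertex}
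\end{equation}

\subsection{The CM Angular Distribution}

Equations~\eqref{eq:rho2} and \eqref{eq:rho0} apply to classes i, ii and iii. In these classes they return the true CM angular distribution in the presence of radiation. In particular, a flat distribution is reconstructed as exactly flat.

The true distribution itself depends on the reduced collision energy, but the window in Eq.~\eqref{eq:w2} can remove this dependence. Let $p_R$ be the total radiated four-momentum. Evaluating the mass recoiling against $B_1$ gives $s-2\sqrt sE_{B_1}=2p_{B_2}\cdot p_R+p_R^2\ge0$, and likewise for $B_2$. Hence $E_{B_i}\le\sqrt s/2$ and $p_{B_2}\cdot p_R\ge E_RM_B^2/\sqrt s$, so that
\begin{equation}
E_R\le\frac{s}{M_B^2}\left(\frac{\sqrt s}2-E_{B_1}\right).
\end{equation}
A window near $\gamma=\sqrt s/2M_B$ therefore vetoes radiation, although $\gamma$ is not measured in any event.

As the window narrows, the value of $\av{P_2}$ at each production angle $\Theta$ tends uniformly to its value without radiation. For $s_B=1$, that value is independent of $\Theta$ by Eq.~\eqref{eq:vertex}. The ratio $\av{\varphi P_2}/\av\varphi$ then tends to the value in \cite{CS}, and its sign gives the spin of $D$. For $s_B=\frac32$ the value depends on $\Theta$, and Appendix~\ref{app:32} shows that it is positive at every angle if $s>2\sqrt5M_B^2$. The benchmark satisfies this condition.

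Equation~\eqref{eq:A} indicates the sample sizes involved. In class i, its weight has mean $0$ and, by Eq.~\eqref{eq:master} with $k=2$, variance $1$, for every radiation spectrum. At the benchmark without radiation, $A=-\frac{10}9\av{P_2}$. The formulas of \cite{CS} for $s_B=1$ then give $A=0.109$ for $s_D=\frac12$ and $A=-0.129$ for $s_D=\frac32$. These values lie five standard errors from zero with about $2100$ and $1500$ signal muons.

\subsection{Spin \boldmath{$0$} and Spin \boldmath{$\frac12$}}

In class i, both decays are isotropic and independent, so the spin must be found from the production angle. It is known that this angle discriminates between the two cases \cite{Choi06,Barr}. It also gives an exact sum rule that contains no masses. Define
\begin{equation}
S=\av{m_{\mu\mu}^2+\vec p_{1T}\cdot\vec p_{2T}-\tfrac32\left(p_{1T}^2+p_{2T}^2\right)}\ ,\label{eq:S}
\end{equation}
where $\vec p_{iT}$ are the muon momenta transverse to the beam. Every term is invariant under boosts along the beam, so we may work in the rest frame of the pair. In that frame let $\kappa=|\vec p_B|/M_B$, let $\hat\beta$ be the speed of $B$, and let $b=\kappa\sin\Theta$. An isotropic decay has
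\begin{equation}
\av{p^\mu}=E_*u^\mu\ ,\quad\av{p^\mu p^\nu}=\tfrac13E_*^2\left(4u^\mu u^\nu-g^{\mu\nu}\right).\label{eq:moments}
\end{equation}
In units of $E_*^2$, the three terms of Eq.~\eqref{eq:S} average to $2+4\kappa^2$, $-b^2$ and $-2-4b^2$. Thus
\begin{equation}
S=E_*^2\av{\kappa^2\left(5\cos^2\Theta-1\right)}\ .
\end{equation}
At each reduced energy, the production distribution is proportional to $\sin^2\Theta$ for scalars and to $2-\hat\beta^2\sin^2\Theta$ for fermions with a vector coupling. Integrating over $\Theta$, we find
\begin{equation}
S\big|_{s_B=0}=0\ ,\quad S\big|_{s_B=\frac12}=E_*^2\av{\frac{2\kappa^2}{3-\hat\beta^2}}>0\ .
\end{equation}
At the benchmark without radiation, the second value is $0.43E_*^2$. For scalars, the standard deviation per event is $2.0E_*^2$ (see Appendix~\ref{app:var}). The separation reaches five standard errors with about $560$ signal events.

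\subsection{Spin \boldmath{$1$} and Spin \boldmath{$2$}}

Let $\eta_i$ and $\phi_i$ be the pseudorapidities and azimuths of the muons. For any continuous $g\ge0$ that has compact support and is not identically zero, define
\begin{equation}
X_l=\av{g(\eta_1,\eta_2)\,\frac{\cos l(\phi_1-\phi_2)}{(p_{1T}\,p_{2T})^{l+1}}}\ .\label{eq:X}
\end{equation}
Correlations of the azimuths about the $B$ axis were proposed as a spin test in \cite{Buckley}. The azimuths here are taken about the beam and are measured directly.

As a function of the first muon, the weight in Eq.~\eqref{eq:X} is $E^{-l-1}$ times an angular function containing only the harmonics $e^{\pm il\phi_1}$. That function is orthogonal to the polynomials of degree below $l$. Section~\ref{sec:sum} gives
\begin{equation}
X_l=0\qquad\text{for }l>2s_B\ .
\end{equation}
This holds for all couplings, with $t$-channel diagrams, and for radiation at any angle.

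In Appendix~\ref{app:X} we evaluate $X_{2s_B}$ for a general production amplitude and collinear radiation. For the interactions of \cite{CS}, the integrand is positive at every reduced energy, production angle and pair of pseudorapidities. Consequently $X_2>0$ for $s_B=1$, and $X_4>0$ for $s_B=2$. This completes Table~\ref{tab:classes}.

\subsection{Finite Width and Cuts}

The virtuality of $B$ enters Section~\ref{sec:sum} only through quantities that were held fixed. Equation~\eqref{eq:sum} therefore holds at each virtuality, provided that the propagator carries no spin above $s_B$. Far in the tail, $E_*$ is small and the weight is large, so a cut $E>E_{\rm cut}$ is needed. Configurations in which the cut cannot act still average to zero. If $w$ is the weight of a sum rule, the bias obeys
\begin{multline}
\left|\av{w\,\mathbf 1_{E>E_{\rm cut}}}\right|\le\sup_{E>E_{\rm cut}}|w|\\
\times\mathrm{Prob}\left[E_*\gamma(1-\beta)<E_{\rm cut}\right].
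\end{multline}
For an on-shell $B$ at the benchmark, $E>46$~GeV for any radiation, so the $10$~GeV cut of \cite{CS} has no effect. Nonresonant diagrams and the interference of identical $D$s do not factorize, and they vanish in the narrow-width limit.

Angular cuts are built into $W_l$ and $X_l$. The spectrum $F$ and the average $S$ refer to the full solid angle and to a narrow $B$. Other cuts that depend on the momentum of $L$, such as one on the missing transverse momentum, need an acceptance correction.

\subsection{Comments}

The inverse powers of $E$ have a statistical cost. Suppose that $B$ decays isotropically and has rapidity $\zeta$ in the frame of the analysis. Relative to its value at rest, the mean square of the weight in Eq.~\eqref{eq:response}, summed over $m$, grows by
\begin{equation}
\av{\eps^{-2l-2}}=\frac{\sinh(2l+1)\zeta}{(2l+1)\sinh\zeta}\ .
\end{equation}
At the benchmark, $\zeta=\ln2$ in the lab frame, and this factor is $1.75$, $4.3$ and $38$ for $l=1$, $2$ and $4$. The correlation $X_4$ carries such a weight for each muon and will need a much larger sample than $A$ or $S$. The cost can be lowered by applying Eq.~\eqref{eq:sum} in an estimate of the CM frame built from the other muon. An error in that estimate cannot bias the null test.

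Without information on production, Eq.~\eqref{eq:sum} gives only a lower bound on $s_B$, as does any analysis of decay angles. Table~\ref{tab:classes} does not determine $s_D$ within classes i and iv, and the members of class iii must be told apart by the size of $\av{P_2}$. Our sample sizes come from closed formulas for the signal alone. We have not studied backgrounds or detector resolution.

\section{\label{sec:conclusion}Conclusion}

We have shown that the bound $2s_B$ on the degree of a decay distribution can be tested without finding the CM frame. After weighting by $E^{-2s_B-2}$, it holds in every frame. The resulting sum rules apply to every spin, need no masses and are complete for $s_B\ge\frac12$. The first surviving moment measures the highest CM multipole with a positive coefficient.

When $E_*$ is known, the energy spectrum gives the true CM angular distribution for an arbitrary distribution of boosts. This holds for spin $\frac12$ and for parity-conserving decays up to spin $\frac32$, and it fails in general beyond these spins. Within this range, it removes the extra kinematic input needed in \cite{CS}, along with the distortion caused by ISR and beamstrahlung. For the antler processes of that paper, the four spin classes and the two parent spins in the flat class are distinguished by the zeros and signs of Table~\ref{tab:classes}, none of which depends on the radiation spectrum.

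\appendix

\section{\label{app:massive}Massive \boldmath{$L$}}

Suppose that $L$ is massive and that $\beta$ is smaller than the speed of $L$ in the CM frame. We show that Eq.~\eqref{eq:sum} holds with $|\vec p\,|$ in place of $E$ whenever $l+k$ is odd. This includes $k=l+1$.

At fixed $E_*$ and $u$, the momentum $\vec p$ is an invertible affine function of $\vec p_*$. Its density is therefore $T(\vec p\,)\,\delta(Q(\vec p\,))$, where $T$ is a polynomial of degree at most $N$ and $Q=|\vec p_*|^2-(E_*^2-M_L^2)$ is quadratic in $\vec p$. Our assumption says that $Q(0)=\beta^2E_*^2-(E_*^2-M_L^2)<0$. On each line $\vec p=t\hat n$, $Q$ thus has two roots $t_-<0<t_+$, at which $\partial_tQ$ has the sign of $t$.

For odd $l+k$, the weight on this line is $Y_{lm}(\hat n)\,t^{-k}\sgn t$. Its average is
\begin{equation}
\frac12\int d\Omega\;Y_{lm}(\hat n)\sum_\pm\operatorname*{Res}_{t=t_\pm}\frac{t^{2-k}\,T(t\hat n)}{Q(t\hat n)}\ .
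\end{equation}
For $k\ge N+2$ there is no residue at infinity, so the sum is minus the residue at $t=0$. That residue is the term of order $k-3$ in the Taylor series of $T/Q$, or zero if $k=2$. It is a polynomial in $\hat n$ of degree below $l$, and the integral vanishes.

\section{\label{app:complete}Completeness of the Sum Rules}

Let $N\ge1$ and fix $E_*$. Let $V$ be the space of continuous functions $w$ of a massless momentum with $E>0$ such that $\av w=0$ for every $u$ and every distribution of the form \eqref{eq:f}. We show that the components $w_{lm}(E)=\int d\Omega\,Y_{lm}^*w$ vanish for $l\le N$, and that otherwise
\begin{equation}
w_{lm}(E)=\sum_{k=N+2}^{l+1}c_{klm}E^{-k}\ .\label{eq:complete}
\end{equation}
These are the weights in Eq.~\eqref{eq:sum}.

The space $V$ is Lorentz invariant and closed under locally uniform limits. The Lorentz group is transitive on the cone, so averaging $w$ over the group with a narrow smooth kernel gives a smooth element of $V$ close to $w$. Equation~\eqref{eq:complete} is preserved in the limit. We may therefore assume that $w$ is smooth.

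We first remove the restriction to one value of $E_*$. For $P$ inside the forward light cone and a homogeneous polynomial $T$ of degree $N-1$, define
\begin{equation}
I_\mu(P)=\int\frac{d^3p}{E}\,\delta(P\cdot p-1)\,p_\mu T(p)\,w(p)\ .
\end{equation}
In the rest frame of $P$, this is an integral of $w$ over a sphere against a polynomial of degree at most $N$. Such polynomials are spanned by the distributions \eqref{eq:f}, so $I_\mu=0$ on the hyperboloid $P=u/E_*$.

A derivative $\partial/\partial P^\nu$ replaces $\delta$ by $p_\nu\delta'$. Hence $\partial_\nu I_\mu$ is symmetric, and it is traceless because $p^2=0$. It follows that $I_\mu=\partial_\mu\Phi$ with $\partial^2\Phi=0$. After subtracting a constant, $\Phi$ has zero Cauchy data on the hyperboloid. The domain of dependence of the hyperboloid is the whole interior of the cone, so $I_\mu$ vanishes there by uniqueness for the wave equation. Taking $P=(1/E,\vec0\,)$ and varying $\mu$ and $T$, we obtain
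\begin{equation}
w_{lm}(E)=0\quad\text{for all }E\text{ and all }l\le N\ .\label{eq:low}
\end{equation}

Next take $l>N$ and $v=w_{lm}$. Averaging rotations of $w$ against a Wigner $D$-function shows that $v(E)P_l(x)\in V$, where $x=\cos\theta$. The boost generator $xE\partial_E+(1-x^2)\partial_x$ maps smooth elements of $V$ into $V$. By the Legendre recurrences, it takes $vP_l$ to
\begin{multline}
\frac{l}{2l+1}\left[(E\partial_E+l+1)v\right]P_{l-1}\\
+\frac{l+1}{2l+1}\left[(E\partial_E-l)v\right]P_{l+1}\ .
\end{multline}
Projecting again, the first term lies in $V$ by itself. We repeat this step until we reach $P_N$, where Eq.~\eqref{eq:low} gives
\begin{equation}
\prod_{k=N+2}^{l+1}(E\partial_E+k)\,v=0\ .
\end{equation}
The general solution is Eq.~\eqref{eq:complete}.

For $N=0$, the same conclusion holds if the test must work for every $E_*$, since Eq.~\eqref{eq:low} is then immediate. For $N=0$ and known $E_*$, the weights of \cite{Kawabata} give additional tests.

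\section{\label{app:32}Alignment of a Spin-\boldmath{$\frac32$} Parent}

On shell, the spin-$\frac32$ currents of \cite{CS} reduce to $\bar u^\nu\gamma^\mu v_\nu$. Quantize all spins along $\vec p_{B_1}$ in the pair frame, write each Rarita-Schwinger state as a vector coupled to a spinor, and let $y=2\gamma^2-1=s/2M_B^2-1$. The contraction of the vectors gives $1$ for the projections $(\pm1,\mp1)$ and $-y$ for $(0,0)$. The spinor current creates a triplet, with amplitude $1$ for $J_z=\pm1$ and $1/\gamma$ for $J_z=0$. The two transverse states together carry the angular factor $1+\cos^2\Theta$, and the longitudinal state carries $\sin^2\Theta$.

For $J_z=1$, the Clebsch-Gordan coefficients give the squared amplitudes $\frac13$, $\frac49y^2$ and $\frac13$ for the projections $(\frac32,-\frac12)$, $(\frac12,\frac12)$ and $(-\frac12,\frac32)$. For $J_z=0$, they give $1/2\gamma^2$ for each of $(\pm\frac32,\mp\frac32)$ and $(2y-1)^2/18\gamma^2$ for each of $(\pm\frac12,\mp\frac12)$. The excess of helicity $\pm\frac12$ over helicity $\pm\frac32$ is thus proportional to
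\begin{equation}
y^2(1+\cos^2\Theta)+2(y-2)\sin^2\Theta\ .\label{eq:excess}
\end{equation}
The moment $\av{P_2}$ is the fractional excess times a constant fixed by the decay. The integral of Eq.~\eqref{eq:excess} over $\cos\Theta$ is a positive multiple of $(s-4M_B^2)(s+2M_B^2)$, in agreement with Table~II of \cite{CS}. Since $\av{P_2}>0$ there, the constant is positive. Equation~\eqref{eq:excess} is positive at every angle if $y^2+2y>4$, that is, if $s>2\sqrt5M_B^2$.

\section{\label{app:var}Variance of the Weight in \boldmath{$S$}}

Set $E_*=1$. Besides Eq.~\eqref{eq:moments}, an isotropic decay has the moments
\begin{align}
\av{ppp}&=2\,uuu-\tfrac13\textstyle\sum gu\ ,\nonumber\\
\av{pppp}&=\tfrac{16}5\,uuuu-\tfrac25\textstyle\sum guu+\tfrac1{15}\textstyle\sum gg\ ,
\end{align}
where the sums run over the $3$, $6$ and $3$ distinct placements of the indices. Write the weight in Eq.~\eqref{eq:S} as $S_1-S_2$, with $S_2=\frac32(p_{1T}^2+p_{2T}^2)$, and let $c=2+4\kappa^2-b^2$. At fixed $\Theta$,
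\begin{align}
\av{S_1^2}&=\tfrac19\left(16c^2-22-24b^2\right),\nonumber\\
\av{S_1S_2}&=(6b^2+2)c+2b^2\ ,\\
\av{S_2^2}&=\tfrac{112}5\left(b^4+b^2\right)+\tfrac{22}5\ .\nonumber
\end{align}
For scalars, $\av{b^2}=\frac45\kappa^2$ and $\av{b^4}=\frac{24}{35}\kappa^4$. The variance is $\frac{16}{15}+\frac{752}{225}\kappa^2+\frac{608}{175}\kappa^4$, which equals $4.05$ at $\kappa=\frac34$.

\section{\label{app:X}Derivation of \boldmath{$X_{2s_B}$}}

Let $l=2s_B$ and fix the momenta of the two $B$s. With collinear radiation, the transverse parts of their four-velocities are $\pm b\hat x$, and $b>0$ except on a set of measure zero. We choose both CM frames to share the axis $\hat y$, the normal to the production plane.

In the two-body decay, let $\Gamma_\lambda$ be the fraction of the width with angular momentum $\lambda$ along $\hat n_*$. Then $\mathcal D$ is a positive constant times the polynomial in $\vec J\cdot\hat n_*$ of degree at most $l$ that takes the value $\Gamma_\lambda$ at $\lambda$. By Lagrange interpolation, the coefficient of its $l$th power is $\alpha/l!$, where
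\begin{equation}
\alpha=\sum_\lambda(-1)^{s_B-\lambda}\binom{2s_B}{s_B-\lambda}\Gamma_\lambda\ .
\end{equation}

For the first muon, take $q=p/p_T=(\cosh\eta,\cos\phi,\sin\phi,\sinh\eta)$. Then $u\cdot q=a-b\cos\phi$, with $a=u^0\cosh\eta-u^z\sinh\eta>b$. As in Eq.~\eqref{eq:master},
\begin{equation}
\left(\frac{E_*}{p_T}\right)^{l+1}\mathcal D\,d\Omega_*=\frac{\mathcal T(q)}{a-b\cos\phi}\,d\eta\,d\phi\ ,
\end{equation}
where $\mathcal T=(u\cdot q)^l\mathcal D$ is a polynomial of degree $l$ in $q$. Hence $e^{il\phi}\mathcal T$ is a polynomial in $e^{i\phi}$. The azimuthal integral has a single pole inside the unit circle, at $e^{i\phi}=r=b/(a+\sqrt{a^2-b^2})$, and
\begin{equation}
\int_0^{2\pi}\frac{e^{il\phi}\,\mathcal T\,d\phi}{a-b\cos\phi}=\frac{2\pi r^l}{\sqrt{a^2-b^2}}\;\mathcal T\Big|_{e^{i\phi}=r}\ .\label{eq:residue}
\end{equation}

At the pole, $\cos\phi=a/b$ and $\sin\phi=i\tau$, with $\tau=\sqrt{a^2-b^2}/b$. Since $u\cdot q=0$ there, the complex vector $\vec q_*$ is null. Its $x$ and $z$ components are real, so $\vec q_*=\tau(\hat e+i\hat y)$ for a real unit vector $\hat e$ in the production plane. Only the highest power of $\vec J\cdot\vec q_*$ survives in $\mathcal T$. Using $(J_x+iJ_y)^l=l!\,|s_B\rangle\langle-s_B|$, we find that Eq.~\eqref{eq:residue} is a positive multiple of
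\begin{equation}
\alpha_1\,\mathcal R_1|s_B\rangle\langle-s_B|\mathcal R_1^\dagger\ ,
\end{equation}
where $\mathcal R_1$ is the rotation about $\hat y$ that takes $\hat x$ to $\hat e$. For the second muon, the weight is $e^{-il\phi_2}$. The substitution $\phi_2=\pi-\phi$ gives the same form with an extra factor $(-1)^l$.

Define $|\chi\rangle=\mathcal R_1|s_B\rangle\otimes\mathcal R_2|s_B\rangle$ and $U=e^{-i\pi(J_{1y}+J_{2y})}$. The operator $U$ squares to one, commutes with the $\mathcal R_i$, and takes $|s_B,s_B\rangle$ to $|{-s_B},-s_B\rangle$. The product of the two azimuthal integrals is therefore a positive multiple of $(-1)^l\alpha_1\alpha_2|\chi\rangle\langle\chi|U$. Let $\Psi$ be the spin state of the pair for given beam helicities, and let $\Psi_\pm$ be its components with $U=\pm1$. Taking the real part of the expectation value,
\begin{multline}
X_{2s_B}=(-1)^l\alpha_1\alpha_2\bigg\langle\int d\eta_1d\eta_2\;g\,\mathcal W\\
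\times\left(|\langle\chi|\Psi_+\rangle|^2-|\langle\chi|\Psi_-\rangle|^2\right)\bigg\rangle\ ,\label{eq:Xgeneral}
\end{multline}
where $\mathcal W>0$ collects the positive factors and the outer average is over production. This holds for any production amplitude.

Now take the amplitude of Eq.~\eqref{eq:vertex}. It is invariant under reflection in the production plane. On each polarization tensor, this reflection acts as $(-1)^{s_B}e^{-i\pi J_y}$, so on the pair it acts as $U$. Hence $\Psi_-=0$. The polarization tensors in the state $\chi$ are proportional to the $s_B$-fold tensor powers of $q_1$ and $q_2$, evaluated at the poles. Thus $|\langle\chi|\Psi\rangle|\propto|q_1\cdot q_2|^{s_B}$, and
\begin{equation}
q_1\cdot q_2=\cosh(\eta_1-\eta_2)+\frac{a_1a_2}{b^2}+\tau_1\tau_2>0\ .
\end{equation}
At tree level, the two charge-conjugate decays are related by $\lambda\to-\lambda$, so $\alpha_1=\alpha_2$ for integer spin. The coefficient of $\cos^{2s_B}\theta_{LB}$ in the CM distribution is proportional to $\alpha$, and it is nonzero for each of the four spin-$1$ and spin-$2$ cases in Table~II of \cite{CS}. Therefore $\alpha\ne0$, and Eq.~\eqref{eq:Xgeneral} gives $X_{2s_B}>0$.

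\end{document}
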